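\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rann}{r}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Tensor powers and quotient rings]{Tensor powers and quotient rings of
noetherian Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopf algebra over an arbitrary field is shown to have a quasi-Frobenius
classical quotient ring whenever its tensor powers are noetherian. No condition is
placed on its growth, its homological dimensions or its finite dimensional modules.
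The proof rests on a characterisation of amenable algebras by their tensor powers,
valid in every characteristic. When the tensor powers are also domains,
$\Ext^1(k,H)$ is shown to vanish unless the Hopf algebra $H$ has Gel'fand-Kirillov
dimension one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quotient rings}\label{problem}
A finite dimensional Hopf algebra is a Frobenius algebra. There are two
long-standing proposals for extending this fact to a noetherian Hopf algebra $H$.
One is the question of Brown and Goodearl \cite{BG}, whether $H$ is AS-Gorenstein;
Brown and Macauley \cite{BM} show that this property is preserved by ambiskew
extensions. The other asks whether $H$ has a quasi-Frobenius classical quotient
ring. Even the existence of an artinian quotient ring is unknown in general; see
\cite{Go} and \cite[Question 4.6]{Br}.

Quotient rings have been obtained from the Auslander and Cohen-Macaulay conditions
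for affine PI Hopf algebras \cite{WZ} and for Hopf algebras with a suitable
filtration \cite{LWZ}. Skryabin \cite{Sk} obtained them, using the action of the
finite dual, when $H$ is residually finite dimensional. The closest general result
is due to Zhao and Zhou \cite{ZZ}: all nonzero one-sided ideals and all minimal
prime factors of a noetherian Hopf algebra have the same Gel'fand-Kirillov
dimension. When that dimension is infinite, however, it need not distinguish minimal
primes from the others.

Here the quotient ring is obtained from chain conditions alone. The price is that
they are imposed on the tensor powers of $H$ as well as on $H$.

\subsection{Notation}\label{notation}
The field $k$ is arbitrary. Algebras are nonzero, and dimensions and tensor products
are over $k$ unless marked otherwise. We use \cite{MR} for ring theory and \cite{Mo}
for Hopf algebras. For a Hopf algebra $H$ we write $\Delta(h)=\sum h_1\otimes h_2$
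and $H^+=\ker\varepsilon$, and a right coaction is written
$\rho(z)=\sum z_0\otimes z_1$. By Sciandra's theorem \cite[Theorem 6.1]{Sc}, the
antipode $S$ of a noetherian Hopf algebra is bijective. Thus $H^{\mathrm{op}}$, with
the same coproduct, is again a Hopf algebra, and $S$ is an algebra isomorphism
$H\to H^{\mathrm{op}}$.

The set of nonzero finite dimensional right coideals of $H$ is denoted by $\WW$, the
prime radical by $N$, and the set of elements regular modulo an ideal $I$ by
$\CC(I)$. For a subspace $W$ of an algebra, $W^n$ always means the space of
$n$-tuples of elements of $W$.

An algebra $A$ satisfies the \emph{strong rank condition} if there is no embedding
of right modules $A^p\to A^q$ with $p>q$. This is so if $A$ has finite right uniform
dimension, and hence if $A$ is right noetherian. We call $A$ \emph{amenable} if, for
every finite dimensional subspace $V$ containing $1$ and every $\kappa>0$, there is
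a nonzero finite dimensional subspace $W$ of $A$ with
$$\dim VW\leq(1+\kappa)\dim W;$$
compare \cite{E1}.

\subsection{Main theorem}\label{main}

\begin{thrm}
Let $H$ be a noetherian Hopf $k$-algebra. Suppose that every tensor power
$H^{\otimes n}$ is noetherian or, more generally, has finite right uniform
dimension.
\begin{enumerate}
\item $H$ has a quasi-Frobenius classical quotient ring.
\item Suppose also that every $H^{\otimes n}$ is a domain. Then either
$\Ext^1_H(k,H)=0$, or $H$ is an affine PI algebra of Gel'fand-Kirillov dimension
$1$. In particular, if $H$ has injective dimension at most $1$, then it is
AS-Gorenstein and Auslander-Gorenstein.
\end{enumerate}
\end{thrm}

Part (i) is proved in \S\S2--4 and part (ii) in \S6. Note that $H$ is not assumed
to be affine.

\subsection{Consequences and comments}\label{comments}
(i) \textbf{Amenability.} The tensor powers enter through Theorem \ref{amenable}:
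\emph{an algebra over any field is amenable if and only if all its tensor powers
satisfy the strong rank condition.} For group algebras the first power is enough, by
work of Bartholdi and Kielak \cite{BK}, refined by Kropholler and Lorensen
\cite{KL}. For general algebras it is not, since Elek \cite{E2} showed that there
are non-amenable division algebras. Amenability of Hopf algebras is also studied by
Bartholdi in \cite{Ba}.

(ii) \textbf{Coideals.} The results of \S3 hold for every noetherian Hopf algebra.
A special case of Proposition \ref{estimates} is that $\dim W\leq t_a\dim aW$ for
$W\in\WW$ and $0\neq a\in H$, where $t_a$ is the tensor rank of $\Delta(a)$. This is
the estimate of \cite[Theorem 3.2]{ZZ}, itself descended from inequalities of
Koppinen, with the Goldie dimension of $H$ removed from the constant. The exact
constant matters, because it leads to an \emph{additive} dimension function (Theorem
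\ref{dimension}).

(iii) \textbf{Examples.} The hypothesis is easy to check in practice, and is
compatible with exponential growth. In particular, having noetherian tensor powers
is inherited by ambiskew extensions; see \ref{examples}.

(iv) \textbf{What is not proved.} The theorem falls short of a complete answer to
either question in \ref{problem}. We know of no noetherian Hopf algebra which fails
its hypothesis, but we have not shown that none exists.

\section{Tensor powers and amenability}

\subsection{A configuration of submodules}\label{configuration}
We first turn the failure of amenability into a strict inequality for finitely many
submodules of a free module.

\begin{lemma}
Let $A$ be an algebra which is not amenable. There are a real number $\eta>0$ and
decompositions $A^2=G_a\oplus G_a'$, $1\leq a\leq r$, into free right $A$-modules of
rank one, such that
\begin{equation}\label{gap}
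\sum_{a=1}^r\dim(U\cap G_a)\leq\Big(\frac r2-\eta\Big)\dim U
\end{equation}
for every finite dimensional subspace $U$ of $A^2$.
\end{lemma}

\begin{proof}
There are $v_1,\ldots,v_t\in A$ and $\kappa>0$ such that
\begin{equation}\label{expand}
\sum_{j=1}^t\dim\big((P+v_jP)/P\big)\geq\kappa\dim P
\end{equation}
for all finite dimensional subspaces $P$ of $A$. Put
$F_\infty=\{(0,y):y\in A\}$ and $F_v=\{(x,vx):x\in A\}$ for $v\in A$. Consider the
following $t+3$ pairs of complementary submodules:
$$(F_0,F_1),\quad(F_\infty,F_0),\quad(F_\infty,F_1),\quad
(F_\infty,F_{v_1}),\ \ldots,\ (F_\infty,F_{v_t}).$$
Let $G_1,\ldots,G_r$ be their $r=2(t+3)$ members, listed with repetitions.

Given $U$, let $P$ be its projection to the first coordinate, and put
$$W_\infty=\{y:(0,y)\in U\},\qquad W_v=\{x:(x,vx)\in U\}\subseteq P.$$
Then $\dim U=\dim P+\dim W_\infty$. The integers
$$\alpha_v=\dim P/W_v,\qquad\beta=\dim U-\dim W_0-\dim W_1$$
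are non-negative, and
$$\tau:=\frac r2\dim U-\sum_a\dim(U\cap G_a)
=\beta+\alpha_0+\alpha_1+\sum_j\alpha_{v_j}.$$
Since $W_0\cap W_1\subseteq P\cap W_\infty$,
$$\dim\big((P+W_\infty)/P\big)\leq\dim W_\infty-(\dim W_0+\dim W_1-\dim P)=\beta.$$
Moreover $v_j(W_0\cap W_{v_j})\subseteq W_\infty$, so that
$$\dim\big((P+v_jP)/P\big)\leq\alpha_0+\alpha_{v_j}+\beta\leq\tau.$$
By \eqref{expand}, $\kappa\dim P\leq t\tau$. Hence
$\dim U\leq\beta+2\dim P\leq(1+2t/\kappa)\tau$, and we may take
$\eta=(1+2t/\kappa)^{-1}$.
\end{proof}

\subsection{The level of a tensor}\label{level}
Let $G$ be a subspace of a vector space $X$ and let $0\neq z\in X^{\otimes n}$. The
\emph{level} $\ell_G(z)$ is the largest $l$ such that $z$ lies in the sum of the
products $X_1\otimes\cdots\otimes X_n$ having $l$ factors equal to $G$ and the rest
equal to $X$. Equivalently, choose in each factor a basis containing a basis of $G$;
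then $\ell_G(z)$ is the least number of entries from $G$ in a basis tensor occurring
in $z$.

The next lemma is a case of the tensor product theorem for filtered vector spaces of
Faltings and W\"ustholz \cite{FW}; see also \cite{To}. We include a proof, by Kempf's
method of optimal filtrations \cite{Ke}, to make it plain that the field is
arbitrary.

\begin{lemma}
Let $G_1,\ldots,G_r$ be subspaces of $X$ and let $\mu\in\mathbb{R}$. Suppose that
$\sum_a\dim(U\cap G_a)\leq\mu\dim U$ for all finite dimensional $U\subseteq X$. Then
$\sum_a\ell_{G_a}(z)\leq n\mu$ for all nonzero $z\in X^{\otimes n}$.
\end{lemma}

\begin{proof}
If $z\in U^{\otimes n}$, then $\ell_G(z)=\ell_{G\cap U}(z)$, as one sees from a basis
of $X$ containing bases of both $G$ and $U$. So we may assume that $X$ is finite
dimensional.

A \emph{weighting} $\phi$ consists of bases $B_1,\ldots,B_n$ of $X$ and functions
$\phi_i:B_i\to\mathbb{R}$. Let $\ell(\phi)$ be the minimum of $\sum_i\phi_i(b_i)$
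over the tensors $b_1\otimes\cdots\otimes b_n$ occurring in $z$, and put
$$\Phi(\phi)=\frac12\sum_i\sum_{b\in B_i}\phi_i(b)^2-\ell(\phi).$$
Let $X_{i,s}$ be the span of $\{b\in B_i:\phi_i(b)\geq s\}$. Then $\ell(\phi)$ is the
largest $s$ such that $z$ lies in the sum of the spaces
$X_{1,s_1}\otimes\cdots\otimes X_{n,s_n}$ with $\sum s_i\geq s$. Therefore
$\Phi(\phi)$ depends only on the filtrations $(X_{i,s})_s$.

Index each basis by $1,\ldots,\dim X$. There are only finitely many possibilities for
the set of multi-indices occurring in $z$. For each of them, $\Phi$ is a continuous
function of the weights which tends to $+\infty$ at infinity. So $\Phi$ attains a
minimum, at $\phi$ say.

All the weights of $\phi$ are non-negative, since replacing a negative weight by $0$
decreases $\Phi$. Adding a real constant $c$ to $\phi_i$ changes $\Phi$ by
$c(\sum_b\phi_i(b)-1)+O(c^2)$. Hence
\begin{equation}\label{massone}
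\int_0^\infty\dim X_{i,s}\,ds=\sum_{b\in B_i}\phi_i(b)=1\qquad(1\leq i\leq n).
\end{equation}
Now let $G$ be any subspace. Two flags have a common adapted basis, so, without
altering the filtrations, we can arrange that each $B_i$ contains a basis of $G$. Add
$c>0$ to the weight of every element of every $B_i\cap G$. This increases
$\ell(\phi)$ by at least $c\,\ell_G(z)$. Letting $c\to0$, minimality gives
$$\ell_G(z)\leq\sum_i\sum_{b\in B_i\cap G}\phi_i(b)
=\sum_i\int_0^\infty\dim(X_{i,s}\cap G)\,ds.$$
Sum this over $G=G_1,\ldots,G_r$, and apply the hypothesis and \eqref{massone}.
\end{proof}

\subsection{The characterisation}\label{amenable}

\begin{thrm}
A $k$-algebra $A$ is amenable if and only if $A^{\otimes n}$ satisfies the strong
rank condition for every $n\geq1$.
\end{thrm}

\begin{proof}
If $A$ is amenable, then the subspaces $W^{\otimes n}$ show that $A^{\otimes n}$ is
amenable. An amenable algebra satisfies the strong rank condition: a $q\times p$
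matrix with entries in $V$ maps $W^p$ into $(VW)^q$, and so has a nonzero kernel once
$\dim VW<(p/q)\dim W$.

Suppose that $A$ is not amenable. Put $X=A^2$ and take $G_a$, $G_a'$ and $\eta$ from
Lemma \ref{configuration}. The right $A^{\otimes n}$-module $X^{\otimes n}$ is free of
rank $2^n$. For each $a$ it is the direct sum of the free modules
$X_1\otimes\cdots\otimes X_n$ of rank one, where $X_i\in\{G_a,G_a'\}$. Let $\pi_a$ be
the projection onto the sum of those in which $G_a$ occurs at most $n(1/2-\eta/r)$
times.

A nonzero element $z$ killed by every $\pi_a$ would satisfy
$\sum_a\ell_{G_a}(z)>n(r/2-\eta)$. This is impossible by \eqref{gap} and Lemma
\ref{level}. Thus $(\pi_1,\ldots,\pi_r)$ embeds a free module of rank $2^n$ in a free
module of rank
$$r\sum_{j\leq n(1/2-\eta/r)}\binom nj.$$
By the law of large numbers this is less than $2^n$ for large $n$.
\end{proof}

\section{Coideals of noetherian Hopf algebras}

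\subsection{Tight subspaces}\label{tight}
Let $V\otimes U\to U'$, $v\otimes z\mapsto vz$, be a linear map of finite dimensional
spaces, with $U\neq0$. Put
$$\lambda=\min\{\dim VZ/\dim Z:0\neq Z\subseteq U\},$$
and call a subspace $Z$ \emph{tight} if $\dim VZ=\lambda\dim Z$. The function
$Z\mapsto\dim VZ-\lambda\dim Z$ is non-negative and submodular. So a sum of tight
subspaces is tight, and there is a largest tight subspace $U_0\neq0$. This is the
first step of a Harder-Narasimhan filtration. We need the familiar invariance of such
filtrations under extension of scalars, allowing the scalars to be noncommutative.

\begin{lemma}
Let $D$ be a division $k$-algebra and $E$ a finite dimensional left $D$-space. Let $V$
act on the first factor of $U\otimes E$. Then every $D$-subspace $Y$ of $U\otimes E$
satisfies $\dim_DVY\geq\lambda\dim_DY$, and equality implies that
$Y\subseteq U_0\otimes E$.
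\end{lemma}

\begin{proof}
For a given $D$ it suffices to treat $E=D$. Indeed, let $Y\subseteq(U\otimes D)^e$,
and let $Y_i$ consist of the $i$th coordinates of those elements of $Y$ whose earlier
coordinates vanish. Then $\dim_DY=\sum\dim_DY_i$ and $\dim_DVY\geq\sum\dim_DVY_i$. This
gives the inequality. In the case of equality it gives $Y_1\subseteq U_0\otimes D$,
and any coordinate may be placed first. In particular, the lemma holds for $D=k$.

Next let $E=D$ be a field. That $Y$ is a counterexample can be expressed by the
vanishing and non-vanishing of certain minors, which are polynomials over $k$ in the
coordinates of a basis of $Y$. By the Nullstellensatz there would then be a
counterexample over a finite extension $K$ of $k$. Viewed as a $k$-subspace of
$U\otimes K$, this contradicts the case $D=k$.

Finally let $E=D$ be arbitrary, with centre $K$. Let $Y_0$ be the largest left
$D$-subspace of $U\otimes D$ minimising $\dim_DVY/\dim_DY$. The minimum is at most
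$\lambda$. Right multiplication by a nonzero element of $D$ preserves the ratio, so
$Y_0$ is a $D$-subbimodule. As $D$ is a simple $D$-bimodule with endomorphism ring
$K$, we have $Y_0=Y_K\otimes_KD$ for some $K$-subspace $Y_K$ of $U\otimes K$. By the
field case the minimum equals $\lambda$ and $Y_0\subseteq U_0\otimes D$.
\end{proof}

\subsection{The key lemma}\label{key}
For the rest of \S3, $H$ is any noetherian Hopf algebra.

\begin{lemma}
Suppose that $V$, $U$ and $U'$ in \ref{tight} are right $H$-comodules, and that the
map $V\otimes U\to U'$ is colinear. Then $U_0$ is a subcomodule of $U$.
\end{lemma}

\begin{proof}
Put $U_0'=VU_0$. Let $H$ act on $U\otimes H$ and $U'\otimes H$ by left multiplication
on the second factor, and let $Y$ and $Y'$ be the submodules generated by $\rho(U_0)$
and $\rho(U_0')$. The map $z\otimes h\mapsto\sum z_0\otimes hz_1$ is an automorphism,
with inverse $z\otimes h\mapsto\sum z_0\otimes hS^{-1}(z_1)$. So $Y$ and $Y'$ are free
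direct summands, of ranks $\dim U_0$ and $\lambda\dim U_0$. Colinearity gives
$$\sum vz_0\otimes z_1=\sum\big(1\otimes S^{-1}(v_1)\big)\rho(v_0z)
\qquad(v\in V,\ z\in U),$$
and therefore
\begin{equation}\label{stable}
VY\subseteq Y'.
\end{equation}

We first work modulo $N$. Let $P$ be a prime ideal and let $E$ be the Goldie quotient
ring of $H/P$, a matrix ring over a division algebra $D$. Apply Lemma \ref{tight} to
$E\otimes_HY\subseteq U\otimes E$. By \eqref{stable} and a comparison of dimensions,
$E\otimes_HY=U_0\otimes E$. Then $E\otimes_HY'$ contains $U_0'\otimes E$, and so equals
it. As $P$ is arbitrary,
$$Y\subseteq U_0\otimes H+U\otimes N,\qquad Y'\subseteq U_0'\otimes H+U'\otimes N.$$

Choose complements, $U=U_0\oplus U_1$ and $U'=U_0'\oplus U_1'$. Now $Y/NY$ is a free
direct summand of $U_0\otimes H/N$ of full rank, so is the whole module. Since $N$ is
nilpotent, the projection $Y\to U_0\otimes H$ is surjective, and since $H$ is
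noetherian, it is bijective. The same applies to $Y'$. Thus $Y$ and $Y'$ are the graphs
of $H$-linear maps
$$\gamma:U_0\otimes H\to U_1\otimes J,\qquad\gamma':U_0'\otimes H\to U_1'\otimes J,$$
where $J\subseteq N$ is the smallest ideal for which this is so. We show that $J=J^2$.

Let $\pi:U'\to U_1'$ be the projection. For $v\in V$ and $z\in U_0$, the element
$vz\otimes1+v\gamma(z\otimes1)$ lies in $Y'$ by \eqref{stable}. Its component in
$U_0'\otimes H$ is congruent to $vz\otimes1$ modulo $U_0'\otimes J$. Hence
$$(\pi\otimes\id)\big(v\gamma(z\otimes1)\big)\equiv\gamma'(vz\otimes1)
\pmod{U_1'\otimes J^2}.$$
Let $f:H\to k$ be a linear map vanishing on $J^2$. Define $g:U_0\to U_1$ by
$g(z)=(\id\otimes f)\gamma(z\otimes1)$, and define $g':U_0'\to U_1'$ from $\gamma'$ in
the same way. Then $\pi(vg(z))=g'(vz)$. So the subspace $Z=U_0\oplus g(U_0)$ satisfies
$VZ=U_0'\oplus g'(U_0')$. Also $g'$ vanishes on $V(\ker g)$, whence
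$$\dim g'(U_0')\leq\lambda\dim U_0-\lambda\dim\ker g=\lambda\dim g(U_0).$$
Therefore $Z$ is tight. By the maximality of $U_0$ we get $g=0$, and then $g'=0$.

As $f$ was arbitrary, $J=J^2$. But $J$ is nilpotent, so $J=0$ and
$\rho(U_0)\subseteq U_0\otimes H$.
\end{proof}

Passing to $H^{\mathrm{op}}$ gives the same conclusion for colinear maps
$U\otimes V\to U'$.

\subsection{Two estimates}\label{estimates}

\begin{prop}
Let $T,W\in\WW$ and let $Z$ be any subspace of $T^n$. Let $C$ be a finite dimensional
subcoalgebra containing $T$. Each of the following is at least
$\dim Z\cdot\dim W/\dim T$:
\begin{enumerate}
\item the dimension of the subspace $Z\,S(C)\,W$ of $H^n$;
\item the codimension in $W^n$ of the space of columns $w$ such that $zw=0$ for all
rows $z\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}
A nonzero right coideal $T_0\subseteq T$ contains an element $t$ with
$\varepsilon(t)=1$. Then $\Delta(t)\in T_0\otimes C$ and
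\begin{equation}\label{unimodular}
\sum t_1S(t_2)=1=\sum S^{-1}(t_2)t_1.
\end{equation}

(i) The space $V=S(C)W$ is a right coideal, and multiplication $T\otimes V\to TV$ is
colinear. By Lemma \ref{key}, the largest tight subspace $T_0$ of $T$ is a right
coideal. By \eqref{unimodular}, $W\subseteq T_0V$, so $\lambda\geq\dim W/\dim T$. Now
apply Lemma \ref{tight} with $D=k$ and $E=k^n$.

(ii) Let $V$ be the dual comodule $(TW)^*$, duals being taken so that the evaluation
$X^*\otimes X\to k$ and coevaluation $k\to X\otimes X^*$ are colinear. The map
$$V\otimes T\to W^*,\qquad f\otimes t\mapsto\big(w\mapsto f(tw)\big),$$
is a composite of coevaluation, multiplication and evaluation, so is colinear. Again
the largest tight subspace $T_0$ of $T$ is a right coideal. By \eqref{unimodular} its
right annihilator is zero, so $VT_0=W^*$ and $\lambda\geq\dim W/\dim T$. By Lemma
\ref{tight}, the subspace $VZ$ of $(W^n)^*$ has dimension at least $\lambda\dim Z$. Its
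common kernel is the space of columns in the statement.
\end{proof}

\section{The quotient ring}

Throughout \S4, $H$ is a noetherian Hopf algebra whose tensor powers satisfy the strong
rank condition.

\subsection{Densities}\label{density}
Let $V\in\WW$ contain $1$, and let $\kappa>0$. By Theorem \ref{amenable} there is a
nonzero finite dimensional subspace $Z$ with $\dim VZ\leq(1+\kappa)\dim Z$. Choose
$U\in\WW$ containing $Z$, and apply Lemma \ref{key} to $V\otimes U\to VU$. This yields
$W\in\WW$ with $\dim VW\leq(1+\kappa)\dim W$. Letting $V$ and $\kappa$ vary, we obtain a
net of coideals $W\in\WW$ such that
\begin{equation}\label{folner}
\dim\big((W+VW)/W\big)=o(\dim W)
\end{equation}
for every fixed finite dimensional subspace $V$ of $H$. All limits below are taken
along this net.

Define the \emph{density} of a subspace $L$ of $H^n$ to be
$$d(L)=\sup_{T\in\WW}\frac{\dim(L\cap T^n)}{\dim T}.$$
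Clearly $d(H^n)=n$, and $d(L)>0$ if $L\neq0$. The definition does not involve the
multiplication of $H$.

\begin{lemma}
Let $L$ be a right submodule of $H^n$.
\begin{enumerate}
\item With $Z$ ranging over the finite dimensional subspaces of $L$,
$$d(L)=\lim\frac{\dim(L\cap W^n)}{\dim W}=\sup_Z\,\liminf\frac{\dim ZW}{\dim W}.$$
\item If $\theta:H^n\to H^m$ is a map of right modules, then
$d(L)=d(L\cap\ker\theta)+d(\theta L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite dimensional subspace $Z$ of $L$, \eqref{folner} shows that
\begin{equation}\label{almost}
\dim\big(ZW+(L\cap W^n)\big)=\dim(L\cap W^n)+o(\dim W).
\end{equation}

(i) Given $T\in\WW$, take $Z=(L\cap T^n)S(C)$ with $C$ as in \ref{estimates}. Proposition
\ref{estimates}(i) gives $\dim ZW/\dim W\geq\dim(L\cap T^n)/\dim T$. So the supremum
over $Z$ is at least $d(L)$. By \eqref{almost} it is at most
$\liminf\dim(L\cap W^n)/\dim W$. Finally $\dim(L\cap W^n)/\dim W\leq d(L)$ for every $W$,
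by definition.

(ii) In view of (i), it is enough to show that $\dim\theta(L\cap W^n)/\dim W$ tends to
$d(\theta L)$. Applying \eqref{folner} to the entries of the matrix of $\theta$ gives
$$\dim\theta(L\cap W^n)\leq\dim(\theta L\cap W^m)+o(\dim W).$$
On the other hand, every finite dimensional subspace of $\theta L$ has the form
$\theta Z$ with $Z\subseteq L$ finite dimensional, and \eqref{almost} gives
$$\dim(\theta Z)W\leq\dim\theta(L\cap W^n)+o(\dim W).$$
Now apply (i) to $\theta L$.
\end{proof}

Since $H^{\mathrm{op}}$ satisfies the same hypothesis and has the same coideals, part (ii)
holds for left modules too, with the same function $d$.

\subsection{A dimension function}\label{dimension}

\begin{thrm}
There is a non-negative real function $\delta$ on finitely generated right $H$-modules,
and on finitely generated left $H$-modules, with the following properties.
\begin{enumerate}
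\item $\delta(L'/L)=d(L')-d(L)$ for submodules $L\subseteq L'$ of $H^n$. In particular
$\delta$ is additive on short exact sequences, and is positive on nonzero one-sided
ideals.
\item If $\fb\subseteq\fa$ are ideals, then $\delta(\fa/\fb)$ is the same on the left as
on the right.
\item $\delta(\Hom_H(M,H))=\delta(M)$, and $\delta(\Ext^i_H(M,H))=0$ for all $i\geq1$.
\end{enumerate}
\end{thrm}

\begin{proof}
(i) We treat right modules. If $M\cong H^n/L$, put $\delta(M)=n-d(L)$. Suppose that also
$M\cong H^m/K$, and let $L''$ be the kernel of the combined map $H^n\oplus H^m\to M$.
Applying Lemma \ref{density}(ii) to the two projections gives
$d(L)+m=d(L'')=d(K)+n$. So $\delta$ is well defined. Given $L\subseteq L'$, choose
$\theta:H^p\to H^n$ with image $L'$. The same lemma gives
$$\delta(L'/L)=p-d(\theta^{-1}L)=p-d(\ker\theta)-d(L)=d(L')-d(L).$$

(ii) Both values equal $d(\fa)-d(\fb)$.

(iii) Write $M=H^m/BH^n$ for an $m\times n$ matrix $B$. Let $K$ be the module of columns
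killed by $B$, and let $H^mB$ be the left module spanned by the rows of $B$. Apply
Proposition \ref{estimates}(ii) to $Z=H^mB\cap T^n$, for arbitrary $T,W\in\WW$. This gives
$d(H^mB)+d(K)\leq n$, that is, $d(H^mB)\leq d(BH^n)$. The reverse inequality follows by
passing to $H^{\mathrm{op}}$. Since $\Hom_H(M,H)$ is the kernel of the map $H^m\to H^mB$,
$$\delta(\Hom_H(M,H))=m-d(H^mB)=m-d(BH^n)=\delta(M).$$
Put $M'=BH^n$. Additivity, applied to the exact sequence
$$0\to\Hom_H(M,H)\to H^m\to\Hom_H(M',H)\to\Ext^1_H(M,H)\to0,$$
now shows that $\delta(\Ext^1_H(M,H))=0$. The case $i>1$ follows by dimension shifting,
and left modules are handled symmetrically.
\end{proof}

\subsection{Thin ideals}\label{thin}
The passage from a symmetric dimension function to an artinian quotient ring follows a
classical pattern, for which see \cite{JS}. Call an ideal $I$ \emph{thin} if
$\delta(H/I)=0$. By Theorem \ref{dimension}(ii), it does not matter which side is used.

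\begin{lemma}
\begin{enumerate}
\item An ideal containing a prime ideal $P$ and an element of $\CC(P)$ is thin.
\item If $I$ is thin, and $\fa$ and $\fb$ are ideals with $\fa I\fb=0$, then $\fa\fb=0$.
\item No minimal prime is thin.
\item Every element of $\CC(N)$ is regular in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $R=H/P$ and let $c\in\CC(P)$. Then $cR\cong R$, so $\delta(R/cR)=0$.

(ii) The bimodule $\fa/\fa I$ is a finitely generated right $H/I$-module. So $\delta$
vanishes on it on the right, and hence on the left. For $b\in\fb$ the left ideal $\fa b$
is a homomorphic image of $\fa/\fa I$. Thus $\delta(\fa b)=0$, and so $\fa b=0$.

(iii) Choose minimal primes with $P_1\cdots P_m=0$ and $m$ as small as possible. Every
minimal prime occurs in the product, and by (ii) a thin factor could be deleted.

(iv) Suppose that $c\in\CC(N)$ and $cx=0$ with $x\neq0$. Take $j$ least such that
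$P_1\cdots P_jx=0$. Put $P=P_j$ and $\fa=P_1\cdots P_{j-1}$, with $\fa=H$ if $j=1$.
Writing $\rann$ for right annihilators, the bimodule $\rann(\fa P)/\rann(\fa)$ is a left
$H/P$-module in which $x$ has nonzero image. Since $c\in\CC(P)$, its left
$\CC(P)$-torsion submodule $\fb/\rann(\fa)$ is a nonzero subbimodule.

This subbimodule is finitely generated on the right, so a single element of $\CC(P)$
kills it on the left. Its left annihilator $I$ is therefore thin, by (i). But
$\fa I\fb=0$ and $\fa\fb\neq0$, contradicting (ii). By symmetry, $xc=0$ also forces $x=0$.
\end{proof}

\subsection{Proof of the Main Theorem, part (i)}\label{proofone}
Small's theorem \cite[Corollary 4.1.4]{MR} says that a noetherian ring has an artinian
classical quotient ring if every element regular modulo the prime radical is regular. By
Lemma \ref{thin}(iv), $H$ has such a quotient ring $Q$.

We claim that $Q\otimes_HE=0$ whenever $E$ is a finitely generated left module with
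$\delta(E)=0$. If not, $Q\otimes_HE$ has a simple factor, which is a module over the Goldie
quotient ring of $H/P$ for some minimal prime $P$. The image of $E$ in it is a nonzero
torsion-free $H/P$-module. So $H/P$ embeds in a finite direct sum of copies of this image,
and $P$ is thin. This contradicts Lemma \ref{thin}(iii).

Now $Q$ is flat over $H$ on both sides. For a finitely generated right $H$-module $M$, the
claim and Theorem \ref{dimension}(iii) give
$$\Ext^1_Q(M\otimes_HQ,Q)\cong\Ext^1_H(M,Q)\cong Q\otimes_H\Ext^1_H(M,H)=0.$$
Every cyclic right $Q$-module has the form $M\otimes_HQ$. By Baer's criterion the artinian
ring $Q$ is right self-injective; that is, it is quasi-Frobenius. \qed

\section{Consequences and examples}

\subsection{Ring-theoretic consequences}\label{consequences}
Part (ii) below includes the first clause of the Auslander condition. No finiteness of
the injective dimension is needed for it.

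\begin{cor}
Let $H$ satisfy the hypothesis of Theorem \ref{main}.
\begin{enumerate}
\item The injective hull of $H$ is flat.
\item If $M$ is finitely generated and $i\geq1$, then $\Hom_H(E,H)=0$ for every submodule
$E$ of $\Ext^i_H(M,H)$.
\item If $P$ is a prime ideal, and $\fa P\fb=0\neq\fa\fb$ for some ideals $\fa$ and $\fb$,
then $P$ is minimal. In particular $H$ has no embedded primes.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The injective hull is $Q$, by \ref{proofone}.

(ii) By Theorem \ref{dimension}(iii), $\delta$ vanishes on every homomorphic image of $E$.
It is positive on nonzero one-sided ideals.

(iii) A non-minimal prime is thin, by Goldie's theorem and Lemma \ref{thin}(i). Apply Lemma
\ref{thin}(ii).
\end{proof}

\subsection{Examples}\label{examples}
Suppose that all tensor powers of an algebra $R$ are noetherian. The same is then true of
each of the following algebras $A$:
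\begin{enumerate}
\item a factor of $R$, or an overring finitely generated as an $R$-module on each side;
\item a skew polynomial algebra $R[X;\sigma,\partial]$, with $\sigma$ an automorphism;
\item a crossed product of $R$ by a polycyclic-by-finite group;
\item an $\mathbb{N}$-filtered algebra with associated graded algebra $R$.
\end{enumerate}
In each case $A^{\otimes n}$ is obtained from $R^{\otimes n}$ by finitely many steps of the
same kind, and these preserve the noetherian property \cite[Chapter 1]{MR}.

An ambiskew algebra is obtained from its coefficient ring by two steps of type (ii)
\cite[2.1]{BM}. So Theorem \ref{main} applies to iterated ambiskew Hopf algebras over any
such $R$, and to all their Hopf factors. More generally it applies to every Hopf algebra
obtained from an affine commutative algebra by the operations (i)--(iv), in any order. The
intermediate algebras need not be Hopf algebras, and need not have artinian quotient rings.
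The Hopf structure at the end is essential, as $k[x,y]/(x^2,xy)$ shows.

\section{Homological properties}

\subsection{Independent poles}\label{poles}
In \S6, $H$ satisfies the hypotheses of Theorem \ref{main}(ii). Its tensor powers are thus
right Ore domains, and the antipode shows that they are left Ore domains. We assume that
$\Ext^1_H(k,H)\neq0$, working with left modules. For the algebra of a finitely generated
group, this says that the group has more than one end. The result we are proving is an
analogue of the classical fact that an amenable group with more than one end is virtually
cyclic.

The quotient division ring $Q$ of $H$ is an injective $H$-module, so $\Hom_H(k,Q/H)$ maps
onto $\Ext^1_H(k,H)$. We can therefore fix
$$q\in Q\setminus H\qquad\text{with}\qquad H^+q\subseteq H.$$
The model is $H=k[x]$ and $q=1/x$, and the elements $q_i$ below correspond to the generic
translates $1/(x_0+x_i)$.

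Let $m\geq1$ and put $\Lambda=H^{\otimes(m+1)}$, with factors numbered $0,\ldots,m$. Write
$h^{[i]}$ for $h\in H$ placed in the $i$th factor. Let $\Lambda_i$ be the subalgebra
generated by all the factors except the $i$th. Let $D_i$ be its quotient division ring,
inside the quotient division ring $\Omega$ of $\Lambda$. For $1\leq i\leq m$ the embedding
$$\Delta_i:H\to\Lambda,\qquad h\mapsto\sum h_1^{[0]}h_2^{[i]},$$
extends to an embedding $Q\to\Omega$. Put $q_i=\Delta_i(q)$ and
$$X=D_0q_1+\cdots+D_0q_m\subseteq\Omega.$$

\begin{lemma}
\begin{enumerate}
\item $X$ has dimension $m$ as a left $D_0$-space.
\item For each $h\in H$ there is a finite dimensional subspace $C_h$ of $H$, independent of
$m$, such that $h^{[0]}X\subseteq X+D_0C_h^{[0]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $i\geq1$. Since $S$ is bijective, the rule $x\otimes h\mapsto x\Delta_i(h)$ defines
bijections $\Lambda_0\otimes H\to\Lambda$ and $\Lambda_i\otimes H\to\Lambda$. Hence
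$M_i=\Lambda/\Lambda\Delta_i(H^+)$ is free of rank one, on the image of $1$, over both
$\Lambda_0$ and $\Lambda_i$.

Clearing right denominators shows that the same rule embeds $\Lambda_0\otimes Q$ in
$\Omega$. As $q\notin H$, we deduce that $xq_i\notin\Lambda$ for $0\neq x\in\Lambda_0$. But
$\Lambda=\Lambda_0\oplus\Lambda\Delta_i(H^+)$ and $H^+q\subseteq H$, so
\begin{equation}\label{denominators}
\{x\in\Lambda:xq_i\in\Lambda\}=\Lambda\Delta_i(H^+).
\end{equation}

Suppose that $\sum_jx_jq_j=0$ with $x_j\in D_0$. We may assume that all $x_j\in\Lambda_0$.
For $j\neq i$ we have $q_j\in D_i$. So $x_iq_i$ lies in the subalgebra $D_iH^{[i]}$ of
$\Omega$, and $sx_iq_i\in\Lambda$ for some nonzero $s\in\Lambda_i$. By \eqref{denominators},
$sx_i$ has zero image in $M_i$. Since $M_i$ is torsion-free over $\Lambda_i$, the same is
true of $x_i$. Freeness over $\Lambda_0$ now gives $x_i=0$.

(ii) We have $h^{[0]}=\sum S^{-1}(h_2)^{[i]}\Delta_i(h_1)$, and therefore
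$$h^{[0]}q_i=S^{-1}(h)^{[i]}q_i+
\sum S^{-1}(h_2)^{[i]}\Delta_i\big((h_1-\varepsilon(h_1))q\big).$$
The last sum is an element of $H\otimes H$, depending only on $h$ and $q$, placed in the
factors $0$ and $i$. Choose $C_h$ so that this element lies in $C_h\otimes H$, and note that
$h^{[0]}$ commutes with $D_0$.
\end{proof}

\subsection{Proof of the Main Theorem, part (ii)}\label{prooftwo}
Keep the notation of \ref{poles}. Since $H\neq k$, we can choose $0\neq c\in H^+$. It is a
nonzero non-unit of a domain, so is transcendental over $k$. Put $b=\dim C_c$. Lemma
\ref{poles} gives, for all $m$ and $n$,
\begin{equation}\label{linear}
\dim_{D_0}\sum_{j=0}^n(c^j)^{[0]}X\leq m+nb.
\end{equation}

Let $y_1,\ldots,y_t\in H$ be left linearly independent over $k[c]$, and choose
$m>\sum_l\dim C_{y_l}$. By Lemma \ref{poles}(ii), the $D_0$-linear map
$$X\to(\Omega/X)^t,\qquad f\mapsto\big(y_l^{[0]}f+X\big)_l,$$
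has rank less than $m$. By Lemma \ref{poles}(i) there is thus a nonzero $f\in X$ with
$y_l^{[0]}f\in X$ for all $l$.

The elements $c^jy_l$ are linearly independent over $k$. So the elements $(c^jy_l)^{[0]}$ are
left linearly independent over $D_0$, and so are the elements $(c^jy_l)^{[0]}f$. Now
\eqref{linear} gives $(n+1)t\leq m+nb$ for all $n$, whence $t\leq b$.

Consequently $k(c)\otimes_{k[c]}H$ is a finite dimensional $k(c)$-space, on which $H$ acts
faithfully from the right. Thus $H$ embeds in a matrix algebra over $k(c)$. It is therefore
a PI algebra of Gel'fand-Kirillov dimension $1$. By \cite[Corollary 3.3]{HTWZ}, which builds
on \cite{WZ}, every noetherian PI Hopf algebra is affine, AS-Gorenstein and
Auslander-Gorenstein. This proves the first assertion.

Finally, suppose that $H$ has injective dimension at most $1$; by the antipode, this holds on
both sides. Then $\Ext^i_H(k,H)\neq0$ for some $i\leq1$ \cite[Remark 2.2(1)]{Le}. If $i=0$,
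then $H^+$ has a nonzero annihilator in the domain $H$, so $H=k$. If $i=1$, the preceding
paragraph applies. \qed

\end{document}
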